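# A SHORT PROOF OF THE MINIMUM COVERAGE OF SIGN-TEST INTERVALS FOR THE MEDIAN

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Yohai and Zamar on the minimum coverage probability of the sign-test interval for the median under contamination. The binomial variable in their formula is realized as a count in the contaminated sample itself. The theorem then follows by interchanging two cells of a trinomial distribution, with no calculus and no auxiliary lemma. The same argument gives the exact excess of the coverage over its minimum and identifies all least favorable contaminations.

*AMS subject classifications.* Primary 62F35; secondary 62G35, 60E15.
*Key words and phrases.* Contamination, coverage probability, interchange argument, sign test.

**1. Introduction.** A confidence interval is usually meant to describe the good observations in a sample, even when a few bad ones are mixed in with them. Following Huber (1964), let $F$ be the distribution of the good observations, and suppose that the data come from a member of

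$$\mathcal F_\varepsilon(F)=\{(1-\varepsilon)F+\varepsilon H:\ H\text{ a distribution on }\mathbb R\},\qquad 0\le\varepsilon<1/2. \tag{1.1}$$

The confidence level that can be guaranteed is then the smallest coverage probability over this neighborhood.

Huber (1968) studied finite-sample robust confidence limits for a location parameter. Yohai and Zamar (2004) found the exact minimum coverage of the sign-test interval for the median, and showed that it does not depend on $F$. Their proof reduces the problem to the symmetry and monotonicity of a central binomial probability as a function of the success probability. This is their Lemma 1, whose proof they leave to a separate report.

Kakiuchi and Kimura (2012) constructed robust intervals for the median under more general neighborhoods. Kuchibhotla, Balakrishnan and Wasserman (2024, Lemma 1) obtained the corresponding coverage bound for the interval between the smallest and largest of several independent estimates with bounded median bias. Paul and Kuchibhotla (2024) extended that method to other order statistics.

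Our proof uses the fact that a multinomial outcome becomes more likely when the larger of two counts is assigned to the more probable cell. This classical fact is an instance of the *decreasing in transposition* property of Hollander, Proschan and Sethuraman (1977). Pairwise interchange is also a standard way of comparing random variables; see Shanthikumar and Yao (1991). Our contribution is the choice of the two cells, after which one interchange proves the whole theorem. We have not seen this argument elsewhere. No result from the papers above is used in our proofs.

Section 1.1 fixes the notation and Section 1.2 states the theorem. Section 2 draws a consequence of the proof and compares it with the usual argument. Section 3 discusses extensions. Complete proofs are in the Appendix.

1.1. *The sign-test interval.* Let $x_1,\dots,x_n$ be independent observations from $G\in\mathcal F_\varepsilon(F)$, with order statistics $x_{(1)}\le\dots\le x_{(n)}$. We make the following assumption.

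(A1) $F$ is continuous and has a unique median $\theta$.

We shall need only its consequence $F(\theta)=1/2$. Fix an integer $k$ with $0\le k\le n/2$, and put

$$T=\#\{l:x_l>\theta\},\qquad W=\{j\in\mathbb Z:k<j<n-k\}.$$

We have $x_{(k+1)}\le\theta$ if and only if $n-T>k$, and $\theta<x_{(n-k)}$ if and only if $T>k$. These equivalences hold also in the presence of ties. The coverage probability of $[x_{(k+1)},x_{(n-k)})$ is therefore

$$C(G)=P_G(x_{(k+1)}\le\theta<x_{(n-k)})=P_G(T\in W). \tag{1.2}$$

1.2. *The main result.* The following is Theorem 1 of Yohai and Zamar (2004).

THEOREM 1. *Assume* (A1), *and define $\alpha^*(n,k,\varepsilon)=1-P(k<Z<n-k)$, where $Z$ is* Binomial$\{n,(1-\varepsilon)/2\}$. *Then:*

(a) $\displaystyle\inf_{G\in\mathcal F_\varepsilon(F)}C(G)=1-\alpha^*(n,k,\varepsilon)$.

(b) *The infimum is attained at $G=(1-\varepsilon)F+\varepsilon H$ whenever $H$ has all its mass on one side of $\theta$, that is, whenever $H(\theta)=0$ or $H(\theta)=1$.*

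The idea is to take $Z$ to be *the number of uncontaminated observations at or below $\theta$*. This count has the required distribution whatever $H$ may be. Since $Z$ and $T$ count different observations, they cannot both be large. So if exactly one of them lies in $W$, it is the larger one. An observation is at least as likely to be counted by $T$ as by $Z$, which favors $T$ as the larger count.

## 2. Excess coverage and comparison of proofs.

2.1. *The least favorable contaminations.* For $G=(1-\varepsilon)F+\varepsilon H$, write

$$q=\frac{1-\varepsilon}{2},\qquad p=q+\varepsilon\{1-H(\theta)\},\qquad r=\varepsilon H(\theta). \tag{2.1}$$

The proof of Theorem 1 expresses the excess coverage as a sum of nonnegative terms, and so it also gives a converse to part (b).

COROLLARY 1. *Under* (A1),

$$C(G)-\{1-\alpha^*(n,k,\varepsilon)\}=\sum_{0\le i\le k<j<n-k}\frac{n!}{i!\,j!\,(n-i-j)!}\,(q^ip^j-q^jp^i)\,r^{\,n-i-j}. \tag{2.2}$$

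*If $\varepsilon>0$ and $n\ge 2k+2$, the minimum coverage is attained only when $H(\theta)$ is $0$ or $1$.*

In the excluded cases, either there is no contamination or the interval is empty.

2.2. *Comparison with the usual argument.* The shortest earlier route known to us is the standard calculus proof of the binomial lemma. For $k<n/2$, let $h(t)$ be the probability that a Binomial$(n,t)$ variable lies in $W$. One first derives

$$h'(t)=n\binom{n-1}{k}\{t^k(1-t)^{n-1-k}-t^{n-1-k}(1-t)^k\},$$

either by differentiating and telescoping or from the beta integral for binomial tails. One then determines the sign of $h'$ on $(0,1/2)$. Finally, one uses $h(t)=h(1-t)$ to handle $t>1/2$. An alternative is to condition on the contaminated observations and slide a window across the binomial coefficients, which requires their unimodality.

The calculus proof is not long, but it rests on an identity that has to be derived or quoted. The proof below needs no such identity, no monotonicity or unimodality statement, and no separation of the cases $p\le1/2$ and $p>1/2$. Its only inequality between probabilities comes from $(q/p)^{j-i}\le1$ for $i<j$. It also explains why the minimum is binomial: it is the probability of an event concerning only the uncontaminated observations.

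**3. Possible extensions.** The distribution of $Z$ does not change if the contamination varies from one observation to another. The proof therefore extends to that setting, in which $T$ need not be binomial.

PROPOSITION 1. *Let $x_1,\dots,x_n$ be independent, with $x_l$ distributed as $(1-\varepsilon)F_l+\varepsilon H_l$ and $F_l(\theta)=1/2$ for every $l$. Then*

$$P(x_{(k+1)}\le\theta<x_{(n-k)})\ge1-\alpha^*(n,k,\varepsilon).$$

For $k=0$ this is the bound of Kuchibhotla, Balakrishnan and Wasserman (2024), with median bias $\varepsilon/2$. When $k+1\le E(T)\le n-k-1$, it also follows from Theorem 1 and the comparison of Hoeffding (1956) between unequal and equal success probabilities.

Yohai and Zamar (2004) conjectured that contamination at $\pm\infty$ is least favorable for the Wilcoxon signed-rank interval. That statistic is not determined by the signs alone, and our argument does not settle their question.

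## APPENDIX

PROOF OF THEOREM 1. Generate each observation from $F$ with probability $1-\varepsilon$, and from $H$ otherwise. Let $Z$ count the observations that come from $F$ and are at most $\theta$. Recall that $T$ counts all observations above $\theta$. No observation is counted twice, so $(Z,T,n-Z-T)$ is trinomial, with the cell probabilities $(q,p,r)$ of (2.1). In particular, $P(Z\in W)=1-\alpha^*(n,k,\varepsilon)$.

Put $\pi(i,j)=P(Z=i,T=j)$. The trinomial coefficient is symmetric in $i$ and $j$, and $p\ge q>0$, so

$$\pi(j,i)=(q/p)^{j-i}\,\pi(i,j)\le\pi(i,j)\qquad\text{for }i<j. \tag{A.1}$$

Since $Z+T\le n$, if one of the two counts lies in $W$, the other is less than $n-k$, and hence is either in $W$ or at most $k$. Canceling the event that both lie in $W$ gives

$$P(T\in W)-P(Z\in W)=\sum_{0\le i\le k<j<n-k}\{\pi(i,j)-\pi(j,i)\}\ \ge\ 0. \tag{A.2}$$

Equality holds if $H(\theta)=1$, because then $p=q$. It also holds if $H(\theta)=0$, because then $T=n-Z$ almost surely and $W$ is symmetric about $n/2$. By (1.2), this proves (a) and (b). □

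PROOF OF COROLLARY 1. Substituting the trinomial probabilities in (A.2) gives (2.2), in which every term is nonnegative. If $\varepsilon>0$ and $0<H(\theta)<1$, then $p>q$ and $r>0$. If also $n\ge2k+2$, the sum contains the term with $i=0$ and $j=k+1$, and this term is positive. □

PROOF OF PROPOSITION 1. Define $Z$, $T$ and $\pi$ as before. Observation $l$ now has cell probabilities $(q,p_l,r_l)$, with $p_l\ge q$. The count $Z$ is still Binomial$(n,q)$, and the identity in (A.2) still holds. It remains to show that $\pi(j,i)\le\pi(i,j)$ for $i<j$ and $i+j\le n$.

Split both probabilities according to the set $M$ of the $i+j$ indices that fall in the first two cells. For $A\subset M$, put $w_A=\prod_{l\in A}(p_l/q)$. Apart from the common factor $q^{i+j}\prod_{l\notin M}r_l$, the contributions of $M$ to $\pi(j,i)$ and $\pi(i,j)$ are, respectively,

$$\sum_{A\subset M,\ |A|=i}w_A\qquad\text{and}\qquad\sum_{B\subset M,\ |B|=j}w_B.$$

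We have $w_A\le w_B$ whenever $A\subset B$. Add this inequality over all pairs $A\subset B\subset M$ with $|A|=i$ and $|B|=j$. Each $A$ and each $B$ occurs exactly $\binom ji$ times, so the first sum is at most the second. □

## REFERENCES

HOEFFDING, W. (1956). On the distribution of the number of successes in independent trials. *Ann. Math. Statist.* **27** 713–721.

HOLLANDER, M., PROSCHAN, F. and SETHURAMAN, J. (1977). Functions decreasing in transposition and their applications in ranking problems. *Ann. Statist.* **5** 722–733.

HUBER, P. J. (1964). Robust estimation of a location parameter. *Ann. Math. Statist.* **35** 73–101.

HUBER, P. J. (1968). Robust confidence limits. *Z. Wahrsch. Verw. Gebiete* **10** 269–278.

KAKIUCHI, I. and KIMURA, M. (2012). Robust nonparametric inference for the median under a new neighborhood of distributions. Technical Report NANZAN-TR-2012-01, Nanzan Univ.

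KUCHIBHOTLA, A. K., BALAKRISHNAN, S. and WASSERMAN, L. (2024). The HulC: Confidence regions from convex hulls. *J. R. Stat. Soc. Ser. B* **86** 586–622. arXiv:2105.14577.

PAUL, M. and KUCHIBHOTLA, A. K. (2024). Inference for median and a generalization of HulC. arXiv:2403.06357.

SHANTHIKUMAR, J. G. and YAO, D. D. (1991). Bivariate characterization of some stochastic order relations. *Adv. in Appl. Probab.* **23** 642–659.

YOHAI, V. J. and ZAMAR, R. H. (2004). Robust nonparametric inference for the median. *Ann. Statist.* **32** 1841–1857. arXiv:math/0503665.
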